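# HIGHER-ORDER NEYMAN-ORTHOGONALIZATION WITHOUT A KNOWN FIRST-STEP RATE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimating equations that are Neyman-orthogonal to order $q$ deliver root-$N$ inference if the nuisance parameters are estimated faster than $N^{-1/(2(q+1))}$. Choosing $q$ therefore requires knowing that rate. We show that, in likelihood models, this knowledge is not needed. The even moments of the first-step errors can be estimated from the data, and they bound the bias. This gives an estimator that is asymptotically normal and correctly centered whenever the first step converges at some polynomial rate, however slow. We also find the exact cost of not knowing the rate. If order $q$ would suffice, the best attainable variance is that of the smallest even order above $q$, and our estimator attains it. When the nuisance components converge at different rates, a Newton polygon takes the place of the even order. Finally, we give confidence sets whose coverage does not require the first step to converge.

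## 1 Introduction

Fixed effects in panel and network data are often estimated from few observations. The resulting noise biases estimators of common parameters and average effects. Bonhomme, Jochmans and Weidner (2024), henceforth BJW, address this with estimating equations that are orthogonal to order $q$ in the sense of Mackey, Syrgkanis and Zadik (2018). Their Theorem 1 constructs such equations in likelihood models. Their Theorem 2 gives root-$N$ normality, provided that an independent first step converges faster than $N^{-1/(2(q+1))}$.

To use this result one must know how accurate the first step is. An order that is too low invalidates inference. An order that is too high inflates the variance, in some models without bound. BJW suggest a diagnostic, and leave open both a formal selection rule and its effect on inference. The subsequent work of Bonhomme, Jochmans and Weidner (2026) and Bonhomme, Jochmans, Newey and Weidner (2026) also ties a given order to an assumed rate. Beyhum, Dhaene, Pakel and Weidner (2026) avoid the first step, but need the number of outcomes per unit to grow.

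We solve the selection problem for blocks of bounded size, as in the application of BJW. There are three results.

First, the conclusion of Theorem 2 of BJW holds for a data-driven estimator as soon as all but $o(\sqrt N)$ of the first-step errors are smaller than $N^{-b}$, for some unknown $b>0$ (Theorem 1). In particular, it is enough that their rate condition holds for *some* $q$.

Second, this estimator has the smallest possible variance (Theorem 2). If the rate condition holds with order $q$, an estimator that stays centered at all polynomial rates cannot improve on the variance of order $2\lceil (q+1)/2\rceil$. We give the corresponding bound for every vector of componentwise rates. When the variance diverges with the order, the range of polynomial rates cannot be enlarged.

Third, coverage can be had without any rate (Theorem 3). In general it suffices that the first step is within a fixed distance of the truth. In the Gaussian regression models of BJW, nothing beyond independence is required of it.

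Our approach draws on several earlier ideas. The statistics that measure the first-step error extend the heterogeneity test of Chesher (1984), and resemble moment estimators of a mixing distribution (Lindsay, 1989). Liu, Mukherjee and Robins (2020) use higher-order terms to detect bias in nonparametric models, where its absence cannot be confirmed. Here it can. Our confidence sets relate to bias-aware inference (Armstrong and Kolesár, 2018; Ignatiadis and Wager, 2022) and to the outer bounds of Pakel and Weidner (2023). The lower bound combines moment matching (Lepski, Nemirovski and Spokoiny, 1999), the argument of Pfanzagl (1970) for median-unbiased estimators, and analytic continuation from a tangent cone, as in van der Vaart (1989).

## 2 Problem statement and motivation

### 2.1 Setup

We observe independent blocks $Y_1,\dots,Y_N$. Block $i$ has density $\ell_i(y;\theta_0,\eta_{i0})$, with $\theta_0\in\Theta$ and $\eta_{i0}\in\mathcal E\subset\mathbb R^d$. Covariates are conditioned on and absorbed in the index $i$. The target is
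$$\mu_0=\frac1N\sum_{i=1}^N h_i(\theta_0,\eta_{i0}),$$
for known functions $h_i$. This covers average effects and the components of $\theta_0$.

We have preliminary estimates $\widehat\eta_i\in\mathcal E$, with errors $\delta_i=\eta_{i0}-\widehat\eta_i$. These may be biased and dependent across $i$, and one fixed effect may enter many blocks.

For a multi-index $\gamma\in\mathbb N^d$ we use the usual notation $|\gamma|$, $\gamma!$ and $\delta^\gamma$. We call $\gamma$ *even* if it is nonzero and all its entries are even. Let $e_j$ be the $j$th unit vector, let $\Gamma_k=\{\gamma:1\le|\gamma|\le k\}$, and put
$$D_\gamma=\frac1N\sum_i|\delta_i^\gamma|,\qquad M_k=\frac1N\sum_i\|\delta_i\|^k .$$

**Example: Neyman–Scott model.** The block $Y_i$ consists of $T\ge2$ independent $\mathcal N(\eta_{i0},\sigma_0^2)$ draws, with $T$ fixed. Here $\theta=\sigma^2$ and $h_i=h(\eta)$.

**Example: nonlinear regression.** Here
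$$Y_i=m_i(\theta_0,\eta_{i0})+\sigma_i(\theta_0)\varepsilon_i,\qquad \varepsilon_i\sim\mathcal N(0,I).\tag{2.1}$$
The team-production model of BJW has this form, with three outcomes and two author effects per block.

### 2.2 The role of the rate condition and its limitations

Let $s_i=\partial_\theta\log\ell_i$ and $v_{i\gamma}=\partial_\eta^\gamma\ell_i/\ell_i$. For a finite set $\Gamma$ of nonzero multi-indices, let $w_{i\Gamma}=(v_{i\gamma})_{\gamma\in\Gamma}$, $\Sigma_{i\Gamma}=\mathbb E[w_{i\Gamma}w_{i\Gamma}^\top]$ and $\nabla^\Gamma=(\partial_\eta^\gamma)_{\gamma\in\Gamma}$. Define
$$s^*_{i\Gamma}=s_i-\mathbb E[s_iw_{i\Gamma}^\top]\Sigma_{i\Gamma}^{-1}w_{i\Gamma},\qquad h^*_{i\Gamma}=h_i+(\nabla^\Gamma h_i)^\top\Sigma_{i\Gamma}^{-1}w_{i\Gamma},$$
where all functions and expectations are taken at the same $(\theta,\eta)$. For $\Gamma=\Gamma_q$ these are the orthogonalized functions of BJW.

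Let $\widehat\theta_\Gamma$ be the root of $\sum_i s^*_{i\Gamma}(Y_i;\theta,\widehat\eta_i)=0$ closest to a consistent pilot estimator $\widetilde\theta$, and let
$$\widehat\mu_\Gamma=\frac1N\sum_i h^*_{i\Gamma}(Y_i;\widehat\theta_\Gamma,\widehat\eta_i).$$
At the true parameter values, define
$$\mathcal I_\Gamma=\frac1N\sum_i\mathbb E[s^*_{i\Gamma}s^{*\top}_{i\Gamma}],\qquad J_\Gamma=\frac1N\sum_i\big(\partial_\theta h_i-\mathbb E[h^*_{i\Gamma}s_i]\big),$$
$$\phi_{i\Gamma}=h^*_{i\Gamma}-h_i+J_\Gamma^\top\mathcal I_\Gamma^{-1}s^*_{i\Gamma},\qquad V_\Gamma=\frac1N\sum_i\mathbb E\,\phi_{i\Gamma}^2 .$$
Let $\widehat V_\Gamma$ be $V_\Gamma$ evaluated at $\widehat\theta_\Gamma$ and the $\widehat\eta_i$.

In this setting, Theorem 2 of BJW states that $\sqrt N(\widehat\mu_{\Gamma_q}-\mu_0)$ is asymptotically centered normal with variance $V_{\Gamma_q}$, provided that
$$\sum_i\mathbb E\|\delta_i\|^{2(q+1)}\to0.\tag{2.2}$$

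One might choose $q$ by testing whether the bias is zero. However, a bias of order $N^{-1/2}$ distorts inference and cannot be detected reliably. This is the familiar difficulty with pretests (Leeb and Pötscher, 2005).

We instead examine a larger quantity. The bias of $\widehat\mu_{\Gamma_k}$ is of order $M_{k+1}$. If $\|\delta_i\|\le N^{-b}$, then $M_{k+1}\le N^{-b}M_k$. So it is enough to learn that $M_k$ is at most of order $\log N/\sqrt N$, whatever the value of $b$. That threshold is well above the sampling noise. The data reveal signed moments of the errors, so the argument works only for even $k$.

## 3 Estimation with a data-driven order

### 3.1 Measuring the first-step error

For a polynomial $\pi$ of degree at most $k$ with $\pi(0)=0$, let
$$\chi_{ik}[\pi]=\big(\nabla^{\Gamma_k}\pi(0)\big)^\top\Sigma_{i\Gamma_k}^{-1}w_{i\Gamma_k}.$$
Evaluated at $(\theta_0,\widehat\eta_i)$, this statistic has mean $\pi(\delta_i)+O(\|\delta_i\|^{k+1})$; see Lemma 1. For even $\gamma\in\Gamma_k$ we therefore estimate $D_\gamma$ by
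$$\widehat D_{\gamma,k}=\frac1N\sum_i\chi_{ik}[\delta^\gamma](Y_i;\widehat\theta_{\Gamma_k},\widehat\eta_i).$$

### 3.2 Choosing the derivatives

Suppose that $D_\gamma$ is small for every $\gamma$ in a set $\mathcal S$ of even multi-indices. By the inequality of arithmetic and geometric means, so is any absolute moment whose exponent lies in the convex hull of $\mathcal S$. Moments with still larger exponents are negligible. This motivates the next definition, in which inequalities are componentwise.

**Definition 1.** *$\Gamma(\mathcal S)$ is the set of nonzero multi-indices $\gamma$ for which there is no $x\in\operatorname{conv}\mathcal S$ with $x\le\gamma$ and $x\ne\gamma$.*

For $d=2$, these are the lattice points on or below the Newton polygon of $\mathcal S$. Three properties are immediate:

- $\Gamma(\mathcal S)$ contains $\Gamma_1$, and it shrinks as $\mathcal S$ grows.
- $\Gamma(\{ke_1,\dots,ke_d\})=\Gamma_k$.
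- $\Gamma(\mathcal S)$ does not change if we add to $\mathcal S$ points that dominate a point of $\operatorname{conv}\mathcal S$.

### 3.3 Estimation

Let $t_N=\log N/\sqrt N$. The estimator is computed in three steps.

1. Let $\widehat k$ be the first even $k$ such that $\max_j\widehat D_{ke_j,k}\le t_N$.
2. For $u\in[2,3]$, let $\widehat{\mathcal S}(u)$ be the set of even $\gamma\in\Gamma_{\widehat k}$ with $\widehat D_{\gamma,\widehat k}\le ut_N$. Put $\widehat\Gamma(u)=\Gamma(\widehat{\mathcal S}(u))$.
3. Set
$$\widehat\mu=\int_2^3\widehat\mu_{\widehat\Gamma(u)}\,du,\qquad \widehat V=\int_2^3 2(u-2)\,\widehat V_{\widehat\Gamma(u)}\,du.$$

If step 1 does not stop, or a required root does not exist, the output is arbitrary.

The integrals are finite sums. Unless an estimated moment lies between $2t_N$ and $3t_N$, only one set $\Gamma$ is used. Averaging over $u$ prevents the selection from distorting the limit distribution when a moment is close to the threshold.

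## 4 Examples

**Example: Neyman–Scott model (continued).** Let $\varsigma^2=\sigma^2/T$, and let $H_k$ be the $k$th Hermite polynomial. Then
$$\chi_{ik}[\delta^k]=\varsigma^kH_k\big((\overline Y_i-\eta)/\varsigma\big),$$
which is exactly unbiased for $\delta^k$. For $k\ge2$,
$$V_{\Gamma_k}=\frac1N\sum_i\sum_{j=1}^k\frac{\varsigma_0^{2j}}{j!}h^{(j)}(\eta_{i0})^2+\frac{\varsigma_0^4}{2(T-1)}\Big(\frac1N\sum_ih''(\eta_{i0})\Big)^2 .$$
For $h=\log$ this diverges with $k$, as BJW observe. Letting the order grow with $N$ would then forfeit the root-$N$ rate. Our rule retains it.

**Example: nonlinear regression (continued).** In (2.1), $v_{i\gamma}$ is a polynomial in $y$ with leading part $(\dot m_i^\top(\sigma_i\sigma_i^\top)^{-1}y)^\gamma$, where $\dot m_i=\partial m_i/\partial\eta^\top$. Hence $\Sigma_{i\Gamma}$ is invertible for every $\Gamma$ when $\dot m_i$ has full column rank. In the team-production model this holds because each author contributes a sole-authored outcome to the block.

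## 5 Asymptotic properties

### 5.1 Two useful lemmas

The densities, the functions $h_i$ and the true parameters may all depend on $N$. Bounds described as uniform hold over $i$, $N$ and $\Theta\times\mathcal E$.

**Assumption 1.**

(i) *$\Theta$ and $\mathcal E$ are compact and convex, and $\theta_0$ is bounded away from the boundary of $\Theta$.*

(ii) *The support of $\ell_i$ does not depend on the parameters. The functions $\log\ell_i$ and $h_i$ are infinitely differentiable in $(\theta,\eta)$, and $h_i$ and each of its derivatives are uniformly bounded. Let $F_{ij}(y)$ be the supremum over $\Theta\times\mathcal E$ of the norm of the $j$th derivative of $\log\ell_i$. Then $\mathbb E_{\theta,\eta}F_{ij}^p$ is uniformly bounded for each $j,p\ge1$, and so is $\mathbb E_{\theta,\eta}\exp(\varepsilon_0F_{i1})$ for some $\varepsilon_0>0$.*

(iii) *For each $k$, the eigenvalues of $\Sigma_{i\Gamma_k}$ are uniformly bounded away from zero.*

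(iv) *There are constants $c_k>0$ such that $\mathcal I_{\Gamma_k}\succeq c_kI$ for each $k$, and $V_{\Gamma_1}\ge c_1$.*

Parts (i) and (ii) are smoothness conditions. They hold in (2.1) when $h_i$, $m_i$, $\sigma_i$ and $\sigma_i^{-1}$ are smooth with bounded derivatives. Parts (iii) and (iv) are the rank conditions of BJW at each order, together with a nonzero variance.

We call a function $f_i(y;\theta,\eta)$ *tame* if it is smooth in $(\theta,\eta)$, and if it and each of its derivatives have an envelope over $\Theta\times\mathcal E$ with uniformly bounded moments of every order.

**Lemma 1.** *Let Assumption 1 hold, and let $\Gamma\subset\Gamma_k$. Then $s^*_{i\Gamma}$, $h^*_{i\Gamma}$ and $\chi_{ik}[\pi]$ are tame. If they are evaluated at $(\theta,\eta)$, then, uniformly over $\eta,\eta+\delta\in\mathcal E$,*
$$\|\mathbb E_{\theta,\eta+\delta}\,s^*_{i\Gamma}\|+|\mathbb E_{\theta,\eta+\delta}\,h^*_{i\Gamma}-h_i(\theta,\eta+\delta)|\le C\sum_{\gamma\in\Gamma_{k+1}\setminus\Gamma}|\delta^\gamma|,$$
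$$|\mathbb E_{\theta,\eta+\delta}\,\chi_{ik}[\pi]-\pi(\delta)|\le C\|\delta\|^{k+1}.$$
*Moreover, if $\Gamma'\subset\Gamma$, then $N^{-1}\sum_i\mathbb E[\phi_{i\Gamma}\phi_{i\Gamma'}]=V_{\Gamma'}\le V_\Gamma$.*

**Assumption 2.**

(i) *$(\widehat\eta_1,\dots,\widehat\eta_N)$ is independent of $(Y_1,\dots,Y_N)$.*

(ii) *$\widetilde\theta-\theta_0=o_P(1)$.*

(iii) *For some $b>0$, $\#\{i:\|\delta_i\|>N^{-b}\}=o_P(\sqrt N)$.*

Part (i) is as in BJW, and part (ii) replaces their consistency requirement. Part (iii) replaces the rate condition. The constant $b$ is unknown and may be arbitrarily small. By Markov's inequality, (2.2) implies part (iii) with $b=1/(4(q+1))$.

**Lemma 2.** *Let Assumptions 1 and 2 hold. Fix $\Gamma\subset\Gamma_k$, and let $B_\Gamma=\sum_{\gamma\in\Gamma_{k+1}\setminus\Gamma}D_\gamma$. Then $\widehat V_\Gamma-V_\Gamma=o_P(1)$ and*
$$\widehat\mu_\Gamma-\mu_0=\frac1N\sum_i\phi_{i\Gamma}+O_P(B_\Gamma)+o_P(N^{-1/2}).$$
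*For even $\gamma\in\Gamma_k$, $\widehat D_{\gamma,k}=D_\gamma+O_P(M_{k+1}+N^{-1/2})$.*

### 5.2 Main result

**Theorem 1.** *Under Assumptions 1 and 2, $\widehat V=O_P(1)$ and*
$$\sqrt N\,(\widehat\mu-\mu_0)/\widehat V^{1/2}\overset d\to\mathcal N(0,1).$$
*Let $\mathcal S_0$ be any finite set of even multi-indices such that $\Gamma(\mathcal S_0)$ is finite and $D_\gamma=O_P(N^{-1/2})$ for all $\gamma\in\mathcal S_0$. Then $\widehat V\le V_{\Gamma(\mathcal S_0)}+o_P(1)$.*

The theorem holds along every sequence that satisfies the assumptions, including those where the appropriate order is ambiguous. Two cases of the variance bound are of particular interest.

Suppose first that (2.2) holds, and let
$$K(q)=2\lceil(q+1)/2\rceil .$$
Since $q+1\le K(q)\le2(q+1)$, Jensen's inequality gives $M_{K(q)}=o_P(N^{-1/2})$. Hence the variance is at most $V_{\Gamma_{K(q)}}$.

Suppose next that the errors lie in
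$$\mathcal D(a)=\{|\delta_{ij}|\le N^{-a_j}\text{ for all }i,j\},\qquad a\in(0,\infty)^d.$$
Define
$$\mathcal S(a)=\{\gamma\text{ even}:a\cdot\gamma\ge1/2\},\qquad\Gamma(a)=\Gamma(\mathcal S(a)).$$
Taking for $\mathcal S_0$ the finitely many minimal elements of $\mathcal S(a)$ shows that the variance is at most $V_{\Gamma(a)}$. For example, if $d=2$, $a_1\ge1/4$ and $1/8\le a_2<1/4$, then $\Gamma(a)=\{\gamma\ne0:2\gamma_1+\gamma_2\le4\}$. This set has eight elements, against fourteen in $\Gamma_4$.

### 5.3 The price of an unknown rate

A researcher who knew $a$ would need only the derivatives with $a\cdot\gamma\le1/2$. The set $\Gamma(a)$ is typically larger. We now show that the difference is unavoidable.

Fix $\theta_0$ and non-random values $\widehat\eta_i$ bounded away from the boundary of $\mathcal E$. Let the true $\eta_i$ vary freely across blocks, and write $\mu$ for the implied value of the target. We call an estimator $\check\mu$, possibly randomized, *centered* if
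$$\mathbb P(\check\mu\le\mu)\to1/2$$
along every parameter sequence with $\theta-\theta_0=O(N^{-1/2})$ and $\max_i\|\eta_i-\widehat\eta_i\|=O(N^{-b})$ for some $b>0$. Any estimator whose $t$-ratio is asymptotically standard normal along these sequences is centered.

**Theorem 2.** *Let Assumption 1 hold, with $\mathcal I_\Gamma$ and $V_\Gamma$ evaluated at $\theta_0$ and the $\widehat\eta_i$. For every centered estimator $\check\mu$, every $a\in(0,\infty)^d$ and every $y>0$,*
$$\limsup_{N\to\infty}\ \inf_{\delta\in\mathcal D(a)}\mathbb P_{\theta_0,\widehat\eta+\delta}\Big(\sqrt N|\check\mu-\mu|\le y\,V_{\Gamma(a)}^{1/2}\Big)\le2\Phi(y)-1 .$$

By Theorem 1, $\widehat\mu$ is centered and attains this bound for all $a$ simultaneously, given a consistent pilot.

To compare with BJW, give all components a common rate $a$ with $1/(2(q+1))<a<1/(2(K(q)-2))$, where the upper limit is infinite if $q=1$. Then (2.2) holds on $\mathcal D(a)$, and $\Gamma(a)=\Gamma_{K(q)}$. So the price of not knowing the rate is exactly one order when $q$ is odd and two orders when $q$ is even. In particular, a centered estimator cannot be guaranteed a variance below $V_{\Gamma_2}$, however fast the polynomial rate.

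Theorem 2 also limits how far Assumption 2(iii) can be weakened. Suppose that $\liminf_NV_{\Gamma_k}\to\infty$ as $k\to\infty$, and let $r_N$ decrease more slowly than every power of $N$. The class $\{\max_i\|\delta_i\|\le r_N\}$ eventually contains each $\mathcal D(a)$. Hence no centered estimator is root-$N$ consistent uniformly over it.

### 5.4 Inference without a rate

Valid confidence sets remain available outside the polynomial range. Let $u^*_{ik}=(s^{*\top}_{i\Gamma_k},h^*_{i\Gamma_k})^\top$.

**Definition 2.** *A bias envelope of even order $k$ and radius $\bar r$ is a tame function $\beta_i$ such that $\|\mathbb E_{\theta,\eta}[\beta_is_i]\|\le c_k/2$ and, whenever $\|\delta\|\le\bar r$,*
$$\big\|\mathbb E_{\theta,\eta+\delta}\,u^*_{ik}-(0,h_i(\theta,\eta+\delta))\big\|\le\mathbb E_{\theta,\eta+\delta}\,\beta_i\le C\|\delta\|^k,$$
*where $u^*_{ik}$ and $\beta_i$ are evaluated at $(\theta,\eta)$.*

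Write $\bar f(\theta)=N^{-1}\sum_if_i(Y_i;\theta,\widehat\eta_i)$ for any $f$. Let $A_k$ be the sum of uniform bounds on $(\operatorname{tr}\operatorname{Var}u^*_{ik})^{1/2}$ and $(\operatorname{Var}\beta_i)^{1/2}$, which can be computed from the model. Define
$$\mathcal C_k(\alpha)=\Big\{(\theta,\mu):\ \|\bar u^*_k(\theta)-(0,\mu)\|\le\bar\beta(\theta)+A_k/\sqrt{\alpha N}\Big\}.$$

**Theorem 3.** *Let Assumptions 1 and 2(i) hold.*

(i) *For each even $k$ there is a bias envelope whose radius is positive and does not depend on $N$. In model (2.1), suppose that $m_i$, $\sigma_i$ and $\sigma_i^{-1}$ are smooth with uniformly bounded derivatives, and that $\|m_i(\theta,\eta)-m_i(\theta,\eta')\|\ge c\|\eta-\eta'\|$. Then the radius can be taken infinite for every even $k\ge4$.*

(ii) *If $\max_i\|\delta_i\|\le\bar r$, then $\mathcal C_k(\alpha)$ contains $(\theta_0,\mu_0)$ with probability at least $1-\alpha$, for every $N$.*

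(iii) *There is an $\epsilon_k>0$ such that, if in addition $M_1\le\epsilon_k$, all points of $\mathcal C_k(\alpha)$ with $\|\theta-\theta_0\|\le\epsilon_k$ lie within $O_P(N^{-1/2}+M_k)$ of $(\theta_0,\mu_0)$.*

In model (2.1), consider the intersection of the sets $\mathcal C_k(2^{1-k/2}\alpha)$ over even $k\ge4$. It has coverage at least $1-\alpha$ for *arbitrary* independent preliminary estimates. If Assumption 2(iii) happens to hold, its part within $\epsilon_4$ of $\theta_0$ has diameter $O_P(N^{-1/2})$. To see this, apply part (iii) first with $k=4$ and then with any even $k\ge\max\{4,1/(2b)\}$.

**Example: Neyman–Scott model (continued).** Take $\sigma$ known, $h=\log$ and $\mathcal E=[1,2]$. The bias of $h^*_{i\Gamma_k}$ is at most $\delta^k$ for even $k$, so $\beta_i=\varsigma^kH_k$ is an envelope. The resulting interval has half-length $M_k+O_P(N^{-1/2})$. If $|\delta_i|\le r<1$, then $M_k\le r^k$. The intersection over $k$ thus shrinks to a point even when the first step is inconsistent.

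## 6 Final remarks

In likelihood models, the accuracy of the first step need not be assumed known, because the estimation sample measures it well enough to choose the orthogonalization. The cost is that orthogonality must extend to the polygon spanned by the even exponents whose moments are small.

Our results have limits. We keep the independence of the first step. We consider blocks of bounded size, whereas BJW also allow growing blocks. The matrices $\Sigma_{i\Gamma}$ must be invertible up to the selected order, which caps the order when outcomes have finite support. Theorem 2 concerns centered estimators and effects that vary freely across blocks, and it does not identify the shortest confidence interval. The constants in Theorem 3 are conservative, and its size bound is local in $\theta$. We have not studied the choice of $t_N$ in finite samples.

# APPENDIX

## A Proofs

We condition on the preliminary estimates throughout. By Assumption 2(i), and by passing to almost surely convergent subsequences, we may treat the $\delta_i$ as constants. For arrays $f=(f_i)$ and $g=(g_i)$, write $\langle f,g\rangle=N^{-1}\sum_i\mathbb E[f_ig_i]$.

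### A.1 Proof of Lemma 1

With $\zeta=(\theta,\eta)$, the mean-value theorem gives
$$\ell_i(y;\zeta')\le\ell_i(y;\zeta)\exp\big(\|\zeta'-\zeta\|F_{i1}(y)\big).\tag{A.1}$$
With Assumption 1(ii), this justifies differentiation under the integral sign. Thus, for tame $f$, the map $(\zeta,\zeta')\mapsto\mathbb E_{\zeta'}f_i(Y_i;\zeta)$ is smooth with uniformly bounded derivatives.

The functions $s_i$ and $v_{i\gamma}$ are polynomials in the derivatives of $\log\ell_i$, so they are tame. By Assumption 1(iii), $\Sigma_{i\Gamma}^{-1}$ has bounded derivatives. The first claim follows.

For tame $f$ evaluated at $(\theta,\eta)$, Taylor's theorem gives
$$\mathbb E_{\theta,\eta+\delta}f=\mathbb Ef+\sum_{\gamma\in\Gamma_k}\frac{\delta^\gamma}{\gamma!}\mathbb E[fv_{i\gamma}]+O(\|\delta\|^{k+1}).$$
The functions $s^*_{i\Gamma}$, $h^*_{i\Gamma}-h_i$ and $\chi_{ik}[\pi]$ have mean zero. By construction,
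$$\mathbb E[s^*_{i\Gamma}w_{i\Gamma}^\top]=0,\qquad\mathbb E[h^*_{i\Gamma}w_{i\Gamma}]=\nabla^\Gamma h_i,\qquad\mathbb E\big[\chi_{ik}[\pi]\,w_{i\Gamma_k}\big]=\nabla^{\Gamma_k}\pi(0).$$
Comparing with the Taylor expansions of $h_i$ and $\pi$ gives the two bounds.

Next, $\mathbb E[s^*_{i\Gamma}s_i^\top]=\mathbb E[s^*_{i\Gamma}s^{*\top}_{i\Gamma}]$. So for any array $g_i=t^\top s_i+z_i^\top w_{i\Gamma}$, with $t$ common to all $i$, the definition of $J_\Gamma$ yields
$$\langle\phi_\Gamma,g\rangle=\frac1N\sum_i\big(t^\top\partial_\theta h_i+z_i^\top\nabla^\Gamma h_i\big).\tag{A.2}$$
The array $\phi_{\Gamma'}$ has this form, with $z_i$ supported on $\Gamma'$. Applying (A.2) with $\Gamma$ and with $\Gamma'$ gives $\langle\phi_\Gamma,\phi_{\Gamma'}\rangle=V_{\Gamma'}$. The Cauchy–Schwarz inequality then gives $V_{\Gamma'}\le V_\Gamma$. ∎

### A.2 Proof of Lemma 2

For tame $f$, let $f_i^0=f_i(Y_i;\theta_0,\eta_{i0})$ and $\dot f=N^{-1}\sum_i\mathbb E\,\partial_{\theta^\top}f_i^0$. The variance of $f_i(Y_i;\theta_0,\widehat\eta_i)-f_i^0$ is at most $C\|\delta_i\|^2$. Hence
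$$\bar f(\theta_0)=\mathbb E\bar f(\theta_0)+\frac1N\sum_i(f_i^0-\mathbb Ef_i^0)+O_P\big(\sqrt{M_2/N}\big).\tag{A.3}$$
The envelope of the second derivatives and Chebyshev's inequality give, uniformly in $\theta$,
$$\|\partial_{\theta^\top}\bar f(\theta)-\dot f\|\le C(\|\theta-\theta_0\|+M_1)+O_P(N^{-1/2}).\tag{A.4}$$
Under Assumption 2(iii), $M_1$, $M_2$ and $B_\Gamma$ tend to zero.

Differentiating $\mathbb E_{\theta,\eta}s^*_{i\Gamma}=0$ and $\mathbb E_{\theta,\eta}h^*_{i\Gamma}=h_i$ in $\theta$ gives $\dot s^*_\Gamma=-\mathcal I_\Gamma$ and $\dot h^*_\Gamma=J_\Gamma^\top$. Also $\mathcal I_\Gamma\succeq\mathcal I_{\Gamma_k}\succeq c_kI$.

By Lemma 1 and (A.3), $\bar s^*_\Gamma(\theta_0)=o_P(1)$. By (A.4) and the contraction principle, a consistent root exists with probability tending to one. The root closest to $\widetilde\theta$ is then consistent too. Expanding its defining equation gives
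$$\widehat\theta_\Gamma-\theta_0=\mathcal I_\Gamma^{-1}\frac1N\sum_is^{*0}_{i\Gamma}+O_P(B_\Gamma)+o_P(N^{-1/2}).$$

Now apply (A.3), (A.4) and Lemma 1 to $h^*_\Gamma$ to obtain the expansion of $\widehat\mu_\Gamma$. Apply them to $\chi_k[\delta^\gamma]$, using $B_{\Gamma_k}\le CM_{k+1}$, to obtain that of $\widehat D_{\gamma,k}$. Finally, $V_\Gamma$ is a smooth function of averages of Lipschitz functions of $(\theta,\eta_i)$, so $\widehat V_\Gamma-V_\Gamma=o_P(1)$. ∎

### A.3 Proof of Theorem 1

**Step 1: negligible moments.** Let $\mathcal S$ be a finite set of even multi-indices, and let $\gamma\notin\Gamma(\mathcal S)$ be nonzero. Choose a convex combination $x=\sum_{\nu\in\mathcal S}\lambda_\nu\nu$ with $x\le\gamma$ and $x\ne\gamma$. If $\|\delta_i\|\le N^{-b}$, the inequality of arithmetic and geometric means gives
$$|\delta_i^\gamma|\le N^{-b(|\gamma|-|x|)}\sum_{\nu\in\mathcal S}\lambda_\nu\delta_i^\nu .$$
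There are $o(\sqrt N)$ other blocks, and their errors are bounded. So, for some $\epsilon>0$,
$$D_\gamma\le N^{-\epsilon}\max_{\nu\in\mathcal S}D_\nu+o(N^{-1/2}).\tag{A.5}$$
In the same way, with $y_k=\max_jD_{ke_j}$,
$$M_{k+1}\le CN^{-b}y_k+o(N^{-1/2}).\tag{A.6}$$

**Step 2: the stopping rule.** Fix an even $K\ge1/(2b)$ with $\mathcal S_0\subset\Gamma_K$. By Lemma 2 and (A.6), for each even $k\le K$,
$$\max_j\widehat D_{ke_j,k}=y_k(1+o_P(1))+O_P(N^{-1/2}).$$
Since $y_K=O(N^{-1/2})$, with probability tending to one we have $\widehat k\le K$ and $y_{\widehat k}\le2t_N$.

For any even $k\le K$ with $y_k\le2t_N$, (A.6) gives $M_{k+1}=o(N^{-1/2})$. Lemma 2 then yields
$$\max_{\gamma\in\Gamma_{\widehat k}\text{ even}}|\widehat D_{\gamma,\widehat k}-D_\gamma|=O_P(N^{-1/2})=o_P(t_N).\tag{A.7}$$

**Step 3: the selected sets.** Define the non-random sets
$$\mathcal S_N(u)=\{\gamma\in\Gamma_K\text{ even}:D_\gamma\le ut_N\},\qquad\Gamma_N(u)=\Gamma(\mathcal S_N(u)).$$
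With probability tending to one, both $\mathcal S_N(u)$ and $\widehat{\mathcal S}(u)$ contain $\widehat ke_1,\dots,\widehat ke_d$ for all $u\in[2,3]$. Every multi-index of degree above $\widehat k$ dominates a point in the hull of these vectors. Deleting such multi-indices from $\mathcal S_N(u)$ therefore leaves $\Gamma_N(u)$ unchanged.

By (A.7), it follows that $\widehat\Gamma(u)=\Gamma_N(u)$, except for $u$ in a set of Lebesgue measure $o_P(1)$. By (A.7) again, with probability tending to one,
$$\Gamma_N(4)\subset\widehat\Gamma(u)\subset\Gamma_K\qquad\text{for all }u\in[2,3].$$

**Step 4: the limit distribution.** Only finitely many sets are involved, so we may pass to a subsequence along which $\mathcal S_N(4)$ is constant. By (A.5), every $\Gamma$ with $\Gamma_N(4)\subset\Gamma\subset\Gamma_K$ has $B_\Gamma=o(N^{-1/2})$. For each such $\Gamma$, Lemma 2 gives
$$\sqrt N(\widehat\mu_\Gamma-\mu_0)=N^{-1/2}\sum_i\phi_{i\Gamma}+o_P(1)=O_P(1).$$
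Combining this with Step 3,
$$\sqrt N(\widehat\mu-\mu_0)=\frac1{\sqrt N}\sum_i\int_2^3\phi_{i\Gamma_N(u)}\,du+o_P(1).$$
The summands are independent and centered, with bounded fourth moments. The sets $\Gamma_N(u)$ decrease in $u$. By Lemma 1, the variance of the leading term is
$$V_N=\int_2^3\!\!\int_2^3V_{\Gamma_N(\max\{u,u'\})}\,du\,du'=\int_2^32(u-2)V_{\Gamma_N(u)}\,du .$$
It lies between $V_{\Gamma_1}\ge c_1$ and $V_{\Gamma_K}=O(1)$. Lemma 2 and Step 3 give $\widehat V-V_N=o_P(1)$. Lyapunov's theorem proves the first claim.

Finally, $\mathcal S_0\subset\mathcal S_N(2)$ for large $N$. Hence $\Gamma_N(u)\subset\Gamma(\mathcal S_0)$ and $V_N\le V_{\Gamma(\mathcal S_0)}$. ∎

### A.4 Proof of Theorem 2

Write $\Gamma=\Gamma(a)$ and $V=V_\Gamma$. All scores, influence functions and inner products are evaluated at $(\theta_0,\widehat\eta_i)$. It suffices to prove the bound along a subsequence of any given subsequence, so we may assume that $V$ converges.

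**Step 1: supporting hyperplanes.** For each $\gamma\in\Gamma$ there is a $b^\gamma\in(0,\infty)^d$ such that
$$b^\gamma\cdot\gamma=1\le b^\gamma\cdot\nu\qquad\text{for all }\nu\in\mathcal S(a).\tag{A.8}$$
Indeed, let $\nu$ range over the finitely many minimal elements of $\mathcal S(a)$. By Definition 1, no nonnegative combination of the vectors $\gamma-\nu$ is both nonnegative and nonzero. Farkas' lemma gives a vector $b$ with positive entries and $b\cdot(\gamma-\nu)\le0$ for all such $\nu$. Rescaling gives (A.8).

Any multi-index $\nu$ with $b^\gamma\cdot\nu=1$ belongs to $\Gamma$. This is because $x\le\nu$ and $x\neq\nu$ imply $b^\gamma\cdot x<1$, so that $x\notin\operatorname{conv}\mathcal S(a)$.

**Step 2: distributions for the errors.** Let $\mathcal A$ consist of $0$ and the even $\nu$ with $a\cdot\nu<1/2$. Choose $\epsilon>0$ such that $\epsilon+a\cdot\nu<1/2$ on the finite set $\mathcal A$. Define the scale vectors
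$$r=(N^{-a_j})_j,\qquad r_\gamma=(N^{-\epsilon b_j^\gamma})_j .$$
Choose $b_0\in(0,1/2)$ such that all their entries are at most $N^{-b_0}$. Choose $L$ with $(L+1)b_0>1/2$ and $L\ge|\nu|$ for all $\nu\in\Gamma\cup\mathcal A$.

Let $U_r$ be the uniform distribution on $\prod_j[-r_j,r_j]$, and let $U$ be uniform on $[-1,1]^d$. The moments $\kappa_\nu=\int z^\nu dU$ vanish unless $\nu$ is even or zero. Let $p_\nu$, $|\nu|\le L$, be polynomials with $\int p_\nu(z)z^{\nu'}dU=\mathbf 1\{\nu=\nu'\}$ for all $|\nu'|\le L$.

Fix $x\in\mathbb R$, and write
$$x\phi_{i\Gamma}/V=t^\top s_i+\sum_{\gamma\in\Gamma}c_{i\gamma}v_{i\gamma}/\gamma!,$$
where $t$ and the $c_{i\gamma}$ are bounded. For $\tau>0$, put
$$n_\nu=\tau\kappa_\nu\sum_{\gamma\in\Gamma}N^{\epsilon(1-b^\gamma\cdot\nu)}=O(N^\epsilon).$$
With division taken componentwise, define
$$dG_i=N^{\epsilon-1/2}\sum_{\gamma\in\Gamma}\big[\tau+c_{i\gamma}p_\gamma(\delta/r_\gamma)\big]dU_{r_\gamma}+\Big[1-N^{-1/2}\sum_{\nu\in\mathcal A}n_\nu r^{-\nu}p_\nu(\delta/r)\Big]dU_r .$$
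The first bracket is nonnegative once $\tau\ge\tau_0(x)$, for some constant $\tau_0(x)$. The second tends to one uniformly, by the choice of $\epsilon$.

Since $b^\gamma\cdot\gamma=1$, direct integration gives, for $|\nu|\le L$,
$$\sqrt N\int\delta^\nu\,d(G_i-U_r)=c_{i\nu}\mathbf 1\{\nu\in\Gamma\}+n_\nu\mathbf 1\{\nu\notin\mathcal A\}.$$
Taking $\nu=0$ shows that $G_i$ is a probability distribution for large $N$.

If $\nu\notin\mathcal A$ and $\kappa_\nu\neq0$, then $\nu\in\mathcal S(a)$. By (A.8), therefore,
$$\sqrt N\int\delta^\nu\,d(G_i-U_r)=c_{i\nu}\mathbf 1\{\nu\in\Gamma\}+\tau\kappa^*_\nu+o(1),\tag{A.9}$$
where $\kappa_\nu^*=\kappa_\nu\,\#\{\gamma:b^\gamma\cdot\nu=1\}$ for $\nu\in\mathcal S(a)$, and $\kappa_\nu^*=0$ otherwise. By Step 1, $\kappa^*$ is supported on $\Gamma$.

**Step 3: local alternatives.** Let
$$\psi_i=\sum_{\nu\in\Gamma}\kappa^*_\nu v_{i\nu}/\nu!-\omega\,\phi_{i\Gamma_1},$$
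with $\omega$ chosen so that $\langle\phi_\Gamma,\psi\rangle=0$. The scalar $\omega$ is bounded, because $\langle\phi_\Gamma,\phi_{\Gamma_1}\rangle=V_{\Gamma_1}\ge c_1$. Write $\phi_{i\Gamma_1}=t_1^\top s_i+z_i^\top w_{i\Gamma_1}$.

Under $Q_0$, let $\theta=\theta_0$ and $\eta_i=\widehat\eta_i+\delta_i$, with independent $\delta_i\sim U_r$. Under $Q_{x,\tau}$, let
$$\theta=\theta_0+\frac{t-\tau\omega t_1}{\sqrt N},\qquad\eta_i=\widehat\eta_i+\delta_i-\frac{\tau\omega z_i}{\sqrt N},$$
with independent $\delta_i\sim G_i$.

Let $f_i$ and $f_i'$ be the densities of $Y_i$ under these two laws. Let $\ell_i^0=\ell_i(\cdot\,;\theta_0,\widehat\eta_i)$ and $g_i=x\phi_{i\Gamma}/V+\tau\psi_i$. Expand $\ell_i$ to first order in the two shifts and to order $L$ in $\delta$. The remainder in $\delta$ is of order $N^{-b_0(L+1)}=o(N^{-1/2})$. By (A.1) and (A.9),
$$\sqrt N(f_i'-f_i)=\ell_i^0(g_i+R_i),\qquad|R_i|\le o(1)\,F_i\,e^{o(1)F_{i1}},\qquad|\log(f_i/\ell_i^0)|\le o(1)F_{i1}.$$
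Here $F_i$ has uniformly bounded moments of every order, and the $o(1)$ terms are non-random and uniform in $i$.

Thus $f_i'/f_i=1+\widetilde g_i/\sqrt N$. Under $f_i$, the variable $\widetilde g_i$ has mean zero and a bounded fourth moment, and $\max_i\mathbb E(\widetilde g_i-g_i)^2\to0$. Expanding the logarithm gives, under $Q_0$,
$$\sum_i\log\frac{f_i'}{f_i}=\frac1{\sqrt N}\sum_i(g_i-\mathbb E_{Q_0}g_i)-\frac12\langle g,g\rangle+o_P(1).\tag{A.10}$$

Let $\bar\mu=\mathbb E_{Q_0}\mu$. The same expansion applied to $h_i$, together with (A.2), gives
$$\sqrt N(\mathbb E_{Q_{x,\tau}}\mu-\bar\mu)=\langle\phi_\Gamma,g\rangle+o(1)=x+o(1).$$
Under both laws, $\operatorname{Var}(\sqrt N\mu)=O(N^{-2b_0})$. Hence $\sqrt N(\mu-\bar\mu)$ tends in probability to $0$ under $Q_0$, and to $x$ under $Q_{x,\tau}$.

**Step 4: the bound.** Let $S_N=\sqrt N(\check\mu-\bar\mu)$, viewed as an element of $[-\infty,\infty]$. Pass to a subsequence along which $\langle\psi,\psi\rangle\to W$ and, under $Q_0$,
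$$\Big(S_N,\ \frac1{\sqrt N}\sum_i(\phi_{i\Gamma}-\mathbb E_{Q_0}\phi_{i\Gamma}),\ \frac1{\sqrt N}\sum_i(\psi_i-\mathbb E_{Q_0}\psi_i)\Big)\overset d\to(S,\xi_1,\xi_2).$$
This subsequence does not depend on $(x,\tau)$. By Lyapunov's theorem, $\xi_1$ and $\xi_2$ are independent centered normals with variances $V$ and $W$.

Let $x\neq0$ not be an atom of $S$, and put $\Lambda(\xi)=\exp(x\xi/V-x^2/(2V))$. By (A.10) and Le Cam's third lemma,
$$Q_{x,\tau}(\check\mu\le\mu)\to\mathbb E\big[\mathbf 1\{S\le x\}\,\Lambda(\xi_1)\,e^{\tau\xi_2-\tau^2W/2}\big].$$

Under $Q_{x,\tau}$, all errors are $O(N^{-b_0})$. The estimator is centered along every such parameter sequence, hence uniformly over them, and hence on average. So the limit equals $1/2$ for all $\tau\ge\tau_0(x)$. The right-hand side is analytic in $\tau$ on $\mathbb R$, so it equals $1/2$ at $\tau=0$ as well. Thus
$$\mathbb E[\mathbf 1\{S\le x\}\Lambda(\xi_1)]=\tfrac12=\mathbb E[\mathbf 1\{\xi_1\le x\}\Lambda(\xi_1)].$$

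The product
$$\big(\mathbf 1\{\xi_1\le x\}-\mathbf 1\{S\le x\}\big)\big(\Lambda(x)-\Lambda(\xi_1)\big)$$
is nonnegative if $x>0$, and nonpositive if $x<0$. Taking expectations gives $\mathbb P(S\le x)\le\Phi(x/\sqrt V)$ for $x>0$, and the reverse inequality for $x<0$.

Non-atoms are dense, so $\mathbb P(|S|\le y\sqrt V)\le2\Phi(y)-1$ for every $y>0$. By the portmanteau theorem,
$$\limsup_NQ_0\big(\sqrt N|\check\mu-\mu|\le y\sqrt V\big)\le2\Phi(y)-1 .$$
The law $Q_0$ is an average over $\mathcal D(a)$, so the infimum over $\mathcal D(a)$ obeys the same bound. ∎

### A.5 Proof of Theorem 3

**Part (i).** By Lemma 1, the left-hand side of the display in Definition 2 is at most $C_k\|\delta\|^{k+1}$. Let $\chi_i=\chi_{ik}[\|\delta\|^k]$. For small $\bar r$, Lemma 1 also shows that
$$\tfrac12\|\delta\|^k\le\mathbb E_{\theta,\eta+\delta}\,\chi_i\le\tfrac32\|\delta\|^k\qquad\text{whenever }\|\delta\|\le\bar r.$$
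Then $\beta_i=2C_k\bar r\chi_i$ satisfies the display in Definition 2. Also $\|\mathbb E[\beta_is_i]\|=O(\bar r)$, which is below $c_k/2$ for small $\bar r$.

In model (2.1), let $z=\sigma_i(\theta)^{-1}(y-m_i(\theta,\eta))$. Expand $\|z\|^k$ into monomials and replace each $\prod_jz_j^{\gamma_j}$ by $\prod_jH_{\gamma_j}(z_j)$. Call the result $\mathcal H_k(z)$. Since $\mathbb EH_j(\Delta+\varepsilon)=\Delta^j$ for standard normal $\varepsilon$,
$$\mathbb E_{\theta,\eta+\delta}\,\mathcal H_k=\big\|\sigma_i(\theta)^{-1}\big(m_i(\theta,\eta+\delta)-m_i(\theta,\eta)\big)\big\|^k .$$
This lies between two positive multiples of $\|\delta\|^k$. As $\mathcal E$ is bounded, a large multiple of $\mathcal H_k$ satisfies the display in Definition 2 for all $\delta$. The score $s_i$ is a polynomial of degree at most two in $z$, so it is orthogonal to $\mathcal H_k$ when $k\ge4$.

**Part (ii).** At $\theta_0$, Definition 2 and the triangle inequality give $\|\mathbb E\bar u^*_k-(0,\mu_0)\|\le\mathbb E\bar\beta$. Therefore
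$$\|\bar u^*_k-(0,\mu_0)\|-\bar\beta\le\|\bar u^*_k-\mathbb E\bar u^*_k\|+|\bar\beta-\mathbb E\bar\beta| .$$
The right-hand side has $L^2$ norm at most $A_k/\sqrt N$. Markov's inequality gives the claim.

**Part (iii).** By Definition 2 and Chebyshev's inequality, both $\bar u_k^*(\theta_0)-(0,\mu_0)$ and $\bar\beta(\theta_0)$ are $O_P(N^{-1/2}+M_k)$.

Definition 2 with $\delta=0$ gives $\mathbb E_{\theta,\eta}\beta_i=0$. Differentiating in $\theta$ shows that $\|\dot\beta\|\le c_k/2$. Recall that $\dot s^*_{\Gamma_k}=-\mathcal I_{\Gamma_k}$.

Let $(\theta,\mu)\in\mathcal C_k(\alpha)$ and $\Delta=\|\theta-\theta_0\|$. Apply (A.4), which does not use Assumption 2(ii) or (iii), to both sides of
$$\|\bar s^*_{\Gamma_k}(\theta)\|\le\bar\beta(\theta)+A_k/\sqrt{\alpha N}.$$
This gives, uniformly in $\theta$,
$$\big(c_k/2-C(\Delta+M_1)-o_P(1)\big)\Delta\le O_P(N^{-1/2}+M_k).$$
With $\epsilon_k=c_k/(8C)$, it follows that $\Delta=O_P(N^{-1/2}+M_k)$. The last coordinate of the inequality that defines $\mathcal C_k(\alpha)$, together with (A.4), gives the same bound for $|\mu-\mu_0|$. ∎
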